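\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{fact}{Fact}

\begin{document}

\title{Smallest fibered covers of the doubled tetrus and its relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $DM_{n,k}$ be the double of the Paoluzzi--Zimmermann manifold $M_{n,k}$ across its totally geodesic boundary. We show that the least degree of a cover of $DM_{n,k}$ which fibers over the circle is three when $n$ is even and four when $n$ is odd. For the tetrus $M_{4,1}$, DeBlois found a sixfold cover whose double fibers, with fiber of genus $19$. We show that six is the least degree with this property, and that the least genus of a fiber of his manifold is $9$.
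\end{abstract}
\maketitle

This paper determines the least degree of a fibered cover for each member of an infinite family of closed hyperbolic $3$-manifolds. For $n\geq 3$ and $0\le k<n$ with $(2-k,n)=1$, Paoluzzi--Zimmermann \cite{PZ} constructed a compact hyperbolic manifold $M_{n,k}$ with totally geodesic boundary of genus $n-1$. Thurston's tripus is $M_{3,1}$, and the tetrus is $M_{4,1}$. We write $DM=M\cup_\partial\overline{M}$ for the \textit{double} of $M$. All covers are connected.

DeBlois \cite[Theorem 0.1]{DeB} found a sixfold cover $\widetilde{M}$ of the tetrus, with connected boundary, such that $D\widetilde{M}$ fibers over $S^1$ with fiber of genus $19$. Our first theorem replaces the degree by the optimal one, for the whole family.

\begin{thm}\label{degree}
The least degree of a cover of $DM_{n,k}$ which fibers over $S^1$ is $3$ if $n$ is even, and $4$ if $n$ is odd.
\end{thm}

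The cover $D\widetilde{M}$ has the further property of being the double of a cover. This too can be arranged throughout the family, and for the tetrus it forces the larger degree.

\begin{thm}\label{doubles}
Each $M_{n,k}$ has a cover whose double fibers over $S^1$. It may be taken to have degree $6$ and connected boundary if $n$ is even, and degree at most $24$ if $n$ is odd. No cover of $M_{4,1}$ of degree less than $6$ has a fibered double.
\end{thm}

DeBlois asked for the minimal genus of a fiber of $D\widetilde{M}$, and in particular whether it exceeds twelve. It does not.

\begin{thm}\label{genus}
The least genus of a fiber in a fibration of $D\widetilde{M}$ over $S^1$ is $9$.
\end{thm}

Agol's theorem \cite{Agol1,Agol2} implies that every $DM_{n,k}$ has a fibered cover, but it supplies no degree. Kim--Sun \cite{KS} give geometric lower bounds on such degrees. The closest earlier constructions are those of \cite{DeB} and Agol--Boyer--Zhang \cite{ABZ}. Following an idea of Thurston, they make a branch locus transverse to a fibration and pull the fibration back. For $DM_{n,k}$ this uses a branched covering onto a Seifert fibered space, available when $n$ is even. We know of no earlier fibered cover of the doubled tetrus of degree less than six, and of no earlier explicit one for odd $n$.

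We certify fibrations with a form of Brown's criterion \cite{Brown} for the Bieri--Neumann--Strebel invariant, recorded in Section \ref{sec:criterion}. In Section \ref{sec:bipyramid} we show that a cover of $DM_{n,k}$ fibers as soon as all lifts of one particular curve are rationally nontrivial in homology, and we give an obstruction to fibering a double. Section \ref{sec:fibering} proves Theorem \ref{degree}. In degree three, Thurston's construction fails along two singular fibers, and we repair it with a second cohomology class. Perturbing one class by another in this way is the strategy of \cite{Agol1}. Section \ref{sec:tetrus} proves Theorems \ref{doubles} and \ref{genus}.

A fiber of genus $g$ gives a Heegaard splitting of genus $2g+1$, and we will see that $H^1(D\widetilde{M};\Z/2)$ has dimension $17$. This yields the following.

\begin{cor}
The Heegaard genus of $D\widetilde{M}$ is $17$, $18$ or $19$. In particular, the splittings of genus $25$ and $39$ described in \cite{DeB} are not minimal.
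\end{cor}

For odd $n$, the covers we give for Theorem \ref{doubles} have disconnected boundary, and we do not claim that their degree is optimal. We also leave open whether every compact hyperbolic $3$-manifold with totally geodesic boundary has a finite cover whose double fibers.

\section{Fibering by fixed points}\label{sec:criterion}

Let $X$ be a closed oriented hyperbolic $3$-manifold and $G=\pi_1(X)$. A nonzero class $\phi\in H^1(X;\Z)$ is \textit{fibered} if it is dual to a multiple of the fiber of a fibration. By \cite[Theorem E]{BNS}, this holds if and only if the vertices $g$ with $\phi(g)\le 0$ span a connected subgraph of a Cayley graph of $G$, for some finite generating set.

\begin{dfn}
A \textit{$\phi$-action} is an action of $G$ on a nonempty complete ultrametric space such that $d(gx,gy)=2^{\phi(g)}d(x,y)$ for all $g$, $x$ and $y$.
\end{dfn}

The next lemma is essentially due to Brown \cite{Brown}, who works with $\mathbb{R}$-trees.

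\begin{lemma}\label{fixed}
If every $\phi$-action has a fixed point, then $\phi$ is fibered.
\end{lemma}

\begin{proof}
Take a finite generating set containing some $t$ with $\phi(t)<0$. For $g\neq h$ let $d(g,h)$ be the least number $2^c$ such that $g$ and $h$ are joined by an edge path whose vertices have $\phi\le c$. This is an ultrametric on $G$, and left multiplication extends to a $\phi$-action on its completion. If $z$ is a fixed point, then $d(g,z)=2^{\phi(g)}d(1,z)$. Hence $d(gt^m,ht^m)\le 1$ for large $m$. If $\phi(g),\phi(h)\le0$, we may therefore join $g$ to $gt^m$, then to $ht^m$, then to $h$, keeping $\phi\le 0$.
\end{proof}

We regard a $\phi$-action as a flat bundle of ultrametric spaces over $X$, so that a fixed point is a flat section. Suppose given finitely many base points, and a cocycle $\omega$ on paths between them which represents $\phi$. The fibers over the base points can then be metrized so that transport along a path $\gamma$ multiplies distances by $2^{\omega(\gamma)}$. (The sign convention is immaterial, since $\phi$ is fibered if and only if $-\phi$ is.) We use two elementary facts.

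\begin{fact}\mbox{}
\begin{enumerate}
\item In an ultrametric space, each side of a polygon is at most as long as the longest of the other sides.
\item If $\phi(g)\ne0$, then $g$ has a unique fixed point $z$, and $d(x,z)\le d(x,gx)$ for all $x$. Thus a closed curve on which $\phi\neq0$ carries a unique flat section.
\end{enumerate}
\end{fact}

In (2), the point $z$ is supplied by the contraction principle. The inequality holds because $d(x,z)\ne d(gx,z)$ when $x\ne z$.

\section{Introducing the bipyramid}\label{sec:bipyramid}

Fix $M=M_{n,k}$. We use its description from \cite{PZ}, as recalled in \cite[\S2]{FV}. Let $P$ be the bipyramid with poles $N,S$ and equatorial vertices $A_i$, $i\in\Z/n$, with all vertices truncated. Then $M$ is obtained by gluing each face $F_i=NA_iA_{i+1}$ to the face $F'_{i+k}=SA_{i+k}A_{i+k+1}$ by
\[ (N,\,A_i,\,A_{i+1})\longmapsto (A_{i+k+1},\,S,\,A_{i+k}). \]
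The $3n$ oriented edges $NA_i$, $A_iS$ and $A_{i+1}A_i$ become a single properly embedded arc $e$, and $\chi(M)=2-n$. Let $y_i$ be the loop which leaves $P$ through $F_i$ and returns through $F'_{i+k}$. With $\ell=2-k$, the group $\pi_1(M)$ has generators $y_i$ and one relation, read around $e$:
\begin{equation}\label{relator}
\prod_{j=0}^{n-1} y_{j\ell}\,y_{j\ell+1}^{-1}\,y_{(j+1)\ell-1}^{-1}=1.
\end{equation}

The arc $e$ doubles to a circle $De\subset DM$. For an edge $pq$ of $P$, let $u_{pq}=u_{qp}^{-1}$ be the loop which passes from $P$ to its mirror image at $p$ and returns at $q$. Up to orientation, each $u_{pq}$ is freely homotopic to $De$. The exterior of $De$ is the double of $P$ across its truncation faces, with the doubled faces glued in pairs. So $\pi_1(DM)$ is generated by the $y_i$ and $u_{pq}$, subject to (\ref{relator}) and
\begin{equation}\label{relations}
u_{pq}u_{qr}u_{rp}=1,\qquad y_i^{-1}u_{pq}y_i=u_{p'q'}.
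\end{equation}
Here $pqr$ is any face in the first relation, and $pq$ is any edge of $F_i$, glued to $p'q'$, in the second. In a cover of $M$ or of $DM$, we call the lifts of $P$ \textit{sheets}.

\begin{prop}\label{edge criterion}
Let $X\to DM$ be a finite cover. If each component of the preimage of $De$ is nonzero in $H_1(X;\Q)$, then $X$ fibers over $S^1$.
\end{prop}

\begin{proof}
Choose $\beta\in H^1(X;\Z)$ nonzero on each such component. Define $\alpha$ on $\pi_1(DM)$ by $\alpha(u_{pq})=0$, $\alpha(y_0)=n-1$, and $\alpha(y_i)=-1$ for $i\ne0$. We show that $\phi=\beta+K\alpha$ is fibered for large $K$. Consider a $\phi$-action, with base points the centers of the sheets and cocycle the sum of $K\alpha$ and a fixed cocycle for $\beta$. The letter $C$ denotes constants independent of $K$ and of the action.

Each edge $pq$ of each sheet lies on a lift of $De$. Transporting the flat section on this lift to the center of the sheet gives a point $x_{pq}=x_{qp}$ of the fiber there. Lifts of $u_{pq}$ preserve the family of points $x_{pq}$, and lifts of $y_i$ carry $x_{pq}$ to $x_{p'q'}$. For a face $F=pqr$, let $\delta(F)$ be the maximum over all sheets of the diameter of $\{x_{pq},x_{qr},x_{rp}\}$.

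Suppose that $d(x_{pq},x_{pr})\le\epsilon$ in every sheet. Then lifts of $u_{pr}$ preserve the family $x_{pq}$ up to an error $C\epsilon$. So do lifts of $u_{qr}=u_{pq}^{-1}u_{pr}$, and of its powers up to the degree of the cover. By Fact (2), it follows that $\delta(pqr)\le C\epsilon$.

Let $\delta=\max_F\delta(F)$, and call $F$ \textit{small} if $\delta(F)\le C2^{-K}\delta$. By the last paragraph and Fact (1), if all but one of the faces at a vertex are small, then so is the remaining one. The values of $\alpha$ show that $F_0$ is small, and that $F'_j$ is small for $j\ne k$. The vertex $S$ now shows that $F'_k$ is small. The vertices $A_1,\dots,A_{n-1}$ show in turn that $F_1,\dots,F_{n-1}$ are small. Thus $\delta\le C2^{-K}\delta$, so $\delta=0$ for large $K$. The points $x_{pq}$ of each sheet then coincide and define a flat section. Lemma \ref{fixed} applies.
\end{proof}

We turn to obstructions. Let $\widehat{M}\to M$ be a cover of degree $m$. Its \textit{edges} are the $m$ lifts of $e$. Folding $D\widehat{M}$ onto $\widehat{M}$ gives a splitting, with any coefficients,
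\begin{equation}\label{splitting}
H^1(D\widehat{M})\cong H^1(\widehat{M})\oplus H^1(\widehat{M},\partial\widehat{M}).
\end{equation}
The second summand consists of the functions $v$ on oriented edges which sum to zero around each face. We call these \textit{edge vectors}. The edge vector of a class $\phi$ is given by $v_\phi(E)=\phi(DE)$. An integral edge vector assigns heights to the vertices of each sheet, up to a constant, and is dual to a closed normal surface meeting each edge $E$ coherently in $|v(E)|$ points. Each component of this surface is homologically nontrivial, hence is not a sphere.

\begin{lemma}\label{obstruction}
Suppose $\phi\in H^1(D\widehat{M};\Z)$ is fibered, and $v_\phi$ is a multiple of the class dual to a closed oriented surface $\Sigma\subset\widehat{M}$, possibly empty, with no sphere components. Then $\chi(\Sigma)\le\chi(\widehat{M})$. In particular $v_\phi\ne0$.
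\end{lemma}

\begin{proof}
Compressing $\Sigma$ and discarding the spheres that arise does not decrease $\chi(\Sigma)$, so we may assume $\Sigma$ is incompressible. A closed surface subgroup of $\ker\phi$ has finite index there, so its limit set is the whole sphere at infinity. This is false for subgroups of $\pi_1(\widehat{M})$. Hence $\phi$ is nonzero on each component of $\Sigma$, and likewise of its mirror image $\overline{\Sigma}$.

Let $M'$ be $\widehat{M}$ cut along $\Sigma$, and let $W\subset D\widehat{M}$ be its double across $\partial\widehat{M}$. Take homology with coefficients in $\Q(t)$, twisted by $\phi$. Since $\phi$ is fibered, $D\widehat{M}$ is acyclic. Therefore
\[ H_j(W)\cong H_{j+1}(D\widehat{M},W)\cong H_j(\Sigma)\oplus H_j(\overline{\Sigma}), \]
which vanishes for $j\ne1$. On $W$ the class $\phi$ is pulled back from $M'$ by folding, so $H_j(W)\cong H_j(M')\oplus H_j(M',\partial\widehat{M})$. Thus
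\[ 0\ge\chi(M',\partial\widehat{M})=\chi(\widehat{M})+\chi(\Sigma)-2\chi(\widehat{M}).\qedhere \]
\end{proof}

\begin{lemma}\label{vectors}
Suppose $m\le5$ and $v$ is a nonzero real edge vector. Up to order and scale, either $v=(1,-1,0,\dots,0)$ with $m\ge3$, or $v=(2,1,0,-1,-2)$.
\end{lemma}

\begin{proof}
The relation $v(NA_i)=v(NA_{i+1})+v(A_{i+1}A_i)$, for fixed $i$ and varying sheet, gives $m$ equations. Each entry of $v$ occurs in them once on the left and twice on the right. So the entries sum to zero, and $m\ge3$.

Suppose just one entry is negative and at least two are positive. The negative entry then occurs on the right of two different equations, and both have negative left side. This is impossible. By symmetry, either $v$ has the first form or it has at least two entries of each sign. In the latter case we may assume that it has exactly two positive entries $a\ge b$. The equation for $a$ is $a=b+b$ or $a=a+0$.

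If it is $a=b+b$, then the equation for $b$ is $b=2b+(-b)$, and the other negative entries sum to $-2b$. The remaining occurrence of $2b$ on the right has nonpositive left side, so it is in $0=2b+(-2b)$. Then $v$ has the second form.

Otherwise $v=(a,b,0,-c',-c)$ with $c\ge c'>0$. By symmetry we may assume that the equation for $-c$ is $-c=-c+0$, and that $a\ge c$. Both occurrences of $0$ on the right are now used, so the equation for $-c'$ is $-c'=-c+b$. This uses up $-c$, so the equation for $b$ is $b=a-c'$. Hence $a=b+c'=c$, so $b=c'$, and again $v$ has the second form.
\end{proof}

\section{Virtually fibering the doubles}\label{sec:fibering}

\begin{prop}\label{odd}
If $n$ is odd, $DM$ has a fibered cover of degree at most $4$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of affine maps of $\Z^3$ whose linear part is a signed permutation matrix with an even number of minus signs. Define elements of $\Gamma$ by their values at $(a,b,c)$:
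\begin{gather*}
\tau=(b,c,a),\qquad u=(a+2,-b,2-c),\qquad s_1=s_3=(-a,-b,c),\\
s_2=(3-n-a,-b,c),\qquad s_4=\dots=s_n=(1-a,c-1,1-b).
\end{gather*}
Then $\tau^3=(u\tau)^3=1$ and $s_ius_i^{-1}=u^{-1}$. Put $g_0=1$ and $g_i=g_{i-1}\tau^{-1}s_i$. One computes $g_3=(a,b,c+n-3)$, and $(\tau^{-1}s_i)^2=(a,b,c-2)$ for $i\geq4$. As $n$ is odd, $g_n=1$, and we may read indices modulo $n$. Assign
\[ u_{NA_i},\,u_{SA_i}\mapsto g_iug_i^{-1},\qquad u_{A_iA_{i+1}}\mapsto g_i\tau u\tau^{-1}g_i^{-1},\qquad y_i\mapsto g_i\tau g_{i+k}^{-1}. \]
Then $u_{A_{i+1}N}$ and $u_{A_{i+1}S}$ go to $g_i\tau^{-1}u\tau g_i^{-1}$, and the relations (\ref{relations}) follow.

The word $y_iy_{i+1}^{-1}y_{i+\ell-1}^{-1}$ goes to $g_i\,s_{i+k+1}s_{i+\ell}\,g_{i+\ell}^{-1}$. So the left side of (\ref{relator}) goes to a product of $n$ pairs $s_is_j$, in which each index occurs once in first position and once in second. On the first coordinate each $s_i$ is a reflection, so this product acts trivially there. On the other two coordinates, three of the $s_i$ act by a reflection $\sigma$, and the rest by a quarter turn $\rho$ about a fixed point of $\sigma$. The four possible pairs commute. If $\sigma\rho$ occurs $j$ times, then so does $\rho\sigma$, and $\rho^2$ occurs $n-3-j$ times. Since $(\sigma\rho)(\rho\sigma)=\rho^2$, the product is $\rho^{2(n-3)}=1$. We have thus defined a homomorphism $\pi_1(DM)\to\Gamma$.

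The elements of $\Gamma$ whose linear part is a permutation matrix form a subgroup of index four. Let $X$ be the cover corresponding to its preimage. On this subgroup, the sum of the coordinates of $g(0)$ defines a homomorphism to $\Z$. It is nonzero on each conjugate of $u^2$, since such a conjugate is a nontrivial translation along a coordinate axis. So each lift of $De$ is nonzero in $H_1(X;\Q)$, and Proposition \ref{edge criterion} applies.
\end{proof}

Now let $n$ be even. We recall the following from \cite[\S\S2--3]{DeB}, which builds on \cite{Mont,PZ}. The quotient of $M$ by the rotation of $P$ is a ball $B$, and $M\to B$ is an $n$-fold cyclic cover, fully branched over both strings of a tangle $T=T_1\cup T_2$. A disk divides $B$ into balls $B_3$ and $B_2$, containing the rational tangles $1/3$ and $1/2$. The string $T_2$ is unknotted and lies in $B_2$. The group of $T$ is free on $x$ and $h$, with meridians $h$ and $hxhx^{-2}$. Killing the latter gives the trefoil group, which is therefore the group of $T_1$.

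The map $DM\to S^3$ factors through the twofold branched cover $DM_2$, and $DM\to DM_2$ is a cyclic cover of degree $n/2$, fully branched over a link $\Lambda$. The manifold $DM_2$ is Seifert fibered over a sphere with cone points of orders $3,2,2,3$, in this order along an equator, and $\Lambda$ is transverse to the Seifert fibers and projects onto the equator. Each singular fiber is the core of a solid torus $D^2\times S^1$ which meets $\Lambda$ in the two diameters $[-1,1]\times\{\pm1\}$. For a fiber of order two, the Seifert projection is $(z,w)\mapsto z^2/w$. The preimage of such a fiber in $DM$ is a graph $\Theta$, with two vertices joined by $n$ edges.

\begin{lemma}\label{theta}
Any two edges of $\Theta$ form a cycle which is nonzero in $H_1(DM;\Q)$.
\end{lemma}

\begin{proof}
By symmetry assume $\Theta\subset M$. Since $M$ is a retract of $DM$, we may work in $M$. The graph $\Theta$ is a spine of the preimage $H$ of $B_2$. Let $g$ be the deck transformation given by a meridian of $T_1$. It generates the deck group, which permutes the edges of $\Theta$ simply transitively. For an $n$th root of unity $\zeta\ne1$, the $\zeta$-eigenspace of $g$ on $H_*(M,H;\mathbb{C})$ is the twisted homology
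\[ H_*(B-T,B_2-T;\mathbb{C}_\zeta)\cong H_*(B-T_1,B_2-T_1;\mathbb{C}_\zeta), \]
where the isomorphism is by excision of $B_2$. Here $B_2-T_1$ retracts to a meridian, so is acyclic. Hence the eigenspace vanishes unless $\zeta$ is a root of the trefoil's Alexander polynomial, that is, unless $\zeta$ has order six. So $H_1(\Theta)\to H_1(M)$ is injective on all other eigenspaces.

Two edges which differ by $g^j$, $0<j<n$, form a cycle with nonzero $\zeta$-component whenever $\zeta^j\ne1$. If $n\ne6$, take $\zeta$ of order $n$. If $n=6$, some $\zeta$ of order two or three will do.
\end{proof}

\begin{prop}\label{even}
If $n$ is even, $DM$ has a fibered cover of degree at most $3$.
\end{prop}

\begin{proof}
We first construct the cover and a circle-valued function on it. Number the four arcs of the equator cyclically, so that the second joins the cone points of order two. Take copies $U_a$ and $L_a$, $a\in\Z/3$, of the two hemispheres. Glue the four sides of $U_a$ to the corresponding sides of $L_{a+1}$, $L_{-a}$, $L_{a-1}$ and $L_a$, respectively. This gives a threefold orbifold cover $Y$ of the base, a torus with two cone points of order two. It pulls back to a threefold cover $X_2\to DM_2$, and this to a threefold cover $X\to DM$. The map $X\to X_2$ is branched over the preimage $\Lambda'$ of $\Lambda$.

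Assign increments to the sides, oriented along the equator, as follows. The second row is determined by the first.
\[ \begin{array}{lll}
U_0:(-3,-1,1,3),& U_1:(1,1,-3,1),& U_2:(1,1,1,-3),\\
L_0:(1,-1,-3,3),& L_1:(-3,1,1,1),& L_2:(1,1,1,-3).
\end{array} \]
At the six vertices of $Y$, the outgoing increments in cyclic order are
\begin{gather*}
(-3,-3,-1,1,3,1),\quad (3,-1,-3,-1,1,3),\\
(3,1,-1,-1),\quad (1,-1,-3,1),\quad (1,-1),\quad (1,-1).
\end{gather*}
The last two vertices are the cone points. Around each face the increments sum to zero and change sign twice. At each vertex, a consecutive half of them are positive. So there is a function $Y\to\mathbb{R}/\Z$ with these increments which vanishes at the vertices, is linear in the standard coordinate near each, is strictly monotone on the edges, and has no critical points in the faces. Let $f$ be its pullback to $X_2$.

The projection of $\Lambda'$ runs straight through the vertices of valence four and six. Thus $f$ and $f|_{\Lambda'}$ are submersions away from the two singular fibers of $X_2$, near which we may take $f=\pm\mathrm{Re}(z^2/w)$. Choose a gradient-like vector field for $f$ which is tangent to $\Lambda'$ and is the standard saddle on the meridian disks near these fibers. Its flow lifts to $X$. The descending manifold of each singular fiber is a M\"obius band. One arc of $\Lambda'$ cuts this band into a disk, and another pierces the disk once. So the preimage of the band in $X$ consists of a $1$-cell and a $2$-cell which runs $n$ times over it. The center of the $2$-cell is joined to these $n$ passages by the edges of a lift of $\Theta$.

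Let $\Sigma\subset X$ be the preimage of $f^{-1}(1/2)$, and cut along it to obtain $W$, with lower and upper boundary $\Sigma_-$ and $\Sigma_+$. By flowing downward, each path in $W$ with ends in $\Sigma_-$ can be homotoped into the union of $\Sigma_-$ with the two $1$-cells and two $2$-cells, and hence into its union with the $1$-cells. Give $\Sigma$ a cell structure whose vertices include the ends of the $1$-cells.

By Lemma \ref{theta} there is $\alpha\in H^1(X;\Z)$ which is nonzero on each cycle formed by two edges of either lift of $\Theta$ above. Let $\beta$ be the class dual to $\Sigma$, and consider a $\phi$-action for $\phi=\alpha-K\beta$. Metrize the fibers over $W$ using a fixed cocycle for $\alpha$. The identification $\Sigma_+\to\Sigma_-$ then multiplies distances by $2^{-K}$. Again $C$ denotes constants independent of $K$ and of the action.

Let $x$ be a choice of point in the fiber over each vertex of $\Sigma_-$. The \textit{defect} of a path from $p$ to $q$ is the distance from $x(q)$ to the transport of $x(p)$. Let $\delta(x)$ be the largest defect of an edge of $\Sigma_-$, and let $\epsilon$ be the defect of one of the $1$-cells. Transport the values of $x$ on the boundary of the corresponding $2$-cell to its center. The resulting polygon has $n$ sides of lengths $2^{h_i}\epsilon$, where the $h_i$ are distinct by the choice of $\alpha$, and its other sides have length at most $C\delta(x)$. Fact (1), applied to the largest $h_i$, gives $\epsilon\le C\delta(x)$. So any fixed path in $W$ between vertices of $\Sigma_-$ has defect at most $C\delta(x)$.

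Join each vertex of $\Sigma_+$ to a vertex of $\Sigma_-$ by a fixed path in $W$. Transporting $x$ along these paths and identifying $\Sigma_+$ with $\Sigma_-$ gives a new choice $x'$. The map $x\mapsto x'$ is $C2^{-K}$-Lipschitz in the maximum metric, and $\delta(x')\le C2^{-K}\delta(x)$. For large $K$ it therefore has a fixed point $x$, and $\delta(x)=0$. Then $x$ extends to a flat section over $W$ which agrees on $\Sigma_-$ and $\Sigma_+$. By Lemma \ref{fixed}, $\phi$ is fibered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Propositions \ref{odd} and \ref{even} give the upper bounds. For the lower bounds, consider the permutation representation of a cover $X\to DM$ of degree $m\le3$. The $u_{pq}$ all have the same cycle type, and by (\ref{relations}) they are even. If they act trivially, then $X=D\widehat{M}$ for a cover $\widehat{M}\to M$. This is so when $m\le2$, and then $X$ does not fiber by Lemmas \ref{obstruction} and \ref{vectors}.

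Suppose that $m=3$ and $X$ fibers. We claim that the oriented edges of $P$ have nonzero labels in $\Z/3$ which sum to zero around each face. This is clear if the $u_{pq}$ are $3$-cycles. Otherwise $X=D\widehat{M}$, and the same two lemmas give an edge vector $v=(1,-1,0)$. Number the sheets by $\Z/3$. As a function of the sheet, $v(pq)$ modulo $3$ is a permutation of $\Z/3$, hence is affine. We label $pq$ by its slope, proving the claim. The labels are the differences of a proper $3$-coloring of the vertices of $P$. Only two colors occur on the equator, so $n$ is even.
\end{proof}

\section{Fibered doubles and the tetrus}\label{sec:tetrus}

For even $n$, so that $k$ is odd, let $\widetilde{M}$ be the cyclic cover of $M$ given by $y_i\mapsto(-1)^i\in\Z/6$. It has sheets $P_a$, $a\in\Z/6$, and the face $F_i$ of $P_a$ is glued to the face $F'_{i+k}$ of $P_{a+(-1)^i}$. Its edges can be numbered $E_a$ so that in $P_a$, for even $i$,
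\begin{gather*}
NA_i=A_{i+1}S=E_a,\qquad NA_{i+1}=A_iS=E_{a-1},\\
A_{i+1}A_i=E_{a+1},\qquad A_iA_{i-1}=E_{a-2}.
\end{gather*}
So its edge vectors are the solutions of
\begin{equation}\label{recurrence}
v(E_a)=v(E_{a-1})+v(E_{a+1}).
\end{equation}
For the tetrus this is the cover of \cite{DeB}. Indeed, that cover is pulled back from the sixfold cyclic cover of a trefoil exterior, the quotient of $M_{4,1}$ by the half turn of $P$. The only primitive classes in $H^1(M_{4,1};\Z)$ invariant under the half turn are $y_i\mapsto\pm(-1)^i$.

\begin{proof}[Proof of Theorem \ref{doubles}]
For even $n$, the solution $(2,1,-1,-2,-1,1)$ of (\ref{recurrence}) has no zero entry, so $D\widetilde{M}$ fibers by Proposition \ref{edge criterion}. Since $H^1(M,\partial M;\Z/6)=0$, the class defining $\widetilde{M}$ still has order six on $\partial M$. Thus $\partial\widetilde{M}$ is connected.

For odd $n$, color the equator of $P$ properly with three colors, and give both poles a fourth. Send $y_i$ to the permutation of the colors induced by the corresponding face pairing. Its sign is $\epsilon_i\epsilon_{i+k}$, where $\epsilon_i=\pm1$ records whether the colors of $A_i,A_{i+1}$ follow a fixed cyclic order. So the left side of (\ref{relator}) is sent to an even permutation. This fixes the colors at the two ends of an edge, hence is trivial. We obtain a regular cover of degree at most $24$ whose boundary components are colored so that each edge joins different colors. Each doubled edge then meets some boundary component exactly once, and Proposition \ref{edge criterion} applies.

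Finally suppose $\widehat{M}\to M_{4,1}$ has degree $m\le5$, and $\phi$ is a fibered class of $D\widehat{M}$. Then $v_\phi$ is a nonzero multiple of one of the vectors $v$ of Lemma \ref{vectors}.

Let $v=(1,-1,0,\dots,0)$. Its normal surface has $2$ vertices, $12$ arcs, and some number $\nu$ of disks, with $24$ sides in all. Lemma \ref{obstruction} gives $\nu-10\le-2m$. Each disk has at most eight sides, so $\nu\ge3$. Hence $m=3$ and $\nu\le4$. Now the heights of $(N,A_i,A_{i+1})$ in the three sheets are $(0,1,1)$, $(0,-1,0)$, $(0,0,-1)$, or the negatives of these. In the first case each normal arc in a lift of $F_i$ cuts off a vertex lower than the other two, and we call $F_i$ \textit{low}. In the second we call it \textit{high}. The face $F'_i$ has the same type as $F_{i-1}$. If $F_i$ were low and $F_{i-1}$ high, then in the sheet where $v(A_{i+1}A_i)=0$ the vertex $S$ would be two units above $N$. All the $A_j$ would then have height one in that sheet, making every $F_j$ low, a contradiction. So all faces have the same type. Adjacent normal arcs therefore cut off the same vertex, so each disk is a quadrilateral and $\nu=6$. This contradicts $\nu\le 4$.

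Let $v=(2,1,0,-1,-2)$. We use the well known fact that if $g(a)$ and $a-g(a)$ both permute $\Z/5$, then $g$ is affine. (Summing values and squares gives $\sum g(a)=\sum a\,g(a)=0$. So $g$ is a polynomial of degree at most two, and quadratics are not injective.) Number the sheets by $v(NA_0)$ modulo $5$. Proceeding face by face, each $v(pq)$ modulo $5$ is an affine function of the sheet, with nonzero slope. The slopes are the differences of a proper coloring, with colors $0$, $\kappa_i$, $c\in\Z/5$ at $N$, $A_i$, $S$. Each face pairing permutes the sheets affinely, so preserves ratios of slopes:
\[ \frac{\kappa_i}{\kappa_{i+1}}=\frac{c-\kappa_{i+2}}{\kappa_{i+1}-\kappa_{i+2}},\qquad\text{that is,}\qquad c=\kappa_i+\kappa_{i+2}-\frac{\kappa_i\kappa_{i+2}}{\kappa_{i+1}}. \]
Comparing $i$ with $i+2$ gives $\kappa_{i+1}=\kappa_{i+3}$. Comparing $i=0$ with $i=1$ then shows that $z=\kappa_0/\kappa_1$ satisfies $(z-1)(z^2-z+1)=0$. But $z\ne1$, and $z^2-z+1$ has no root modulo $5$.
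\end{proof}

From now on $n=4$ and $k=1$. Let $v$ be the edge vector of $\widetilde{M}$ with values $(1,0,-1,-1,0,1)$ on $E_0,\dots,E_5$. The heights of $(N,A_{\mathrm{even}},A_{\mathrm{odd}},S)$ are
\[ (0,1,1,2)\text{ in }P_0,\qquad (0,0,1,1)\text{ in }P_1,\qquad (0,-1,0,-1)\text{ in }P_2, \]
and those in $P_{a+3}$ are the negatives of those in $P_a$. The normal surface $\Sigma$ of $v$ has $4$ vertices, $24$ arcs, four quadrilaterals and four octagons, so $\chi(\Sigma)=-12$.

The edge $E_1$ is surrounded by twelve \textit{wedges} $w_j$, $j\in\Z/12$, each an edge of a sheet. We list them in cyclic order, with their heights and with auxiliary weights $h_j$.
\[ {\small\setlength{\arraycolsep}{2.2pt}
\begin{array}{c|cccccccccccc}
j&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
w_j&A_1A_0&NA_0&A_2S&A_2A_1&NA_1&A_3S&A_3A_2&NA_2&A_0S&A_0A_3&NA_3&A_1S\\
\text{sheet}&0&1&2&3&2&1&0&1&2&3&2&1\\
\text{height}&1&0&-1&-1&0&1&1&0&-1&-1&0&1\\
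h_j&1&0&0&0&-1&-1&-1&0&0&0&1&1
\end{array}} \]
The table for $E_4$ is obtained by adding $3$ to the sheets and negating the heights, keeping the weights. Let $t_j$ be the triangular face between $w_{j-1}$ and $w_j$. Each of the $24$ triangles of $\widetilde{M}$ occurs exactly once among those around $E_1$ and $E_4$.

Let $\alpha$ be the cochain which assigns $h_{j-1}-h_j$ to crossing $t_j$ from $w_{j-1}$ to $w_j$, for both edges. It is dual to the sum, over the two edges, of $(t_1-t_7)+(t_4-t_{10})$. The simultaneous half turn of all sheets preserves every $E_a$ and exchanges $t_j$ with $t_{j+6}$. So each of these four differences is a relative cycle, and doubles to a closed surface of genus two. Thus $\alpha$ defines a class on $\widetilde{M}$ whose pullback to $D\widetilde{M}$ has Thurston norm at most $8$.

Let $\psi\in H^1(D\widetilde{M};\Z)$ be the sum of this pullback and the classes dual to $\Sigma$ and its mirror image, oriented so that $\psi(DE_a)=2v(E_a)$. Its Thurston norm is at most $8+12+12=32$.

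\begin{prop}\label{psi}
The class $\psi$ is fibered and is divisible by two.
\end{prop}

\begin{proof}
Modulo $2$, $\psi$ is the pullback of $\alpha+v\in H^1(\widetilde{M};\Z/2)$. This class assigns to crossing $t_j$ the change in the sum of the last two rows of the table. By inspection, it is the coboundary of the indicator function of $\{P_2,P_3,P_4\}$. So $\psi$ is divisible by two.

Consider a $\psi$-action, with a base point in each truncation face of each sheet. Metrize the fibers as follows. Transport from a vertex $p$ to a vertex $q$ through their sheet multiplies distances by $2^{\mathrm{height}(q)-\mathrm{height}(p)}$, and through its mirror image by the reciprocal. Crossing $t_j$ within $\partial\widetilde{M}$ multiplies distances by $2^{h_{j-1}-h_j}$. For $a\ne1,4$, the flat section on $DE_a$ determines a \textit{marked point} at each end of each occurrence of $E_a$ in a sheet.

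Fix $E=E_1$ or $E_4$. Distances in the sheet of $w_j$, multiplied by $2^{h_j}$, are unchanged by crossing the triangles around $E$. We measure in these units, and so identify all the fibers at the initial end of $E$, and all those at its terminal end. The two sides of $t_j$ other than $E$ give marked points $x_j$ and $z_j$ at the initial and terminal ends of $E$. They also give two marked points at the \textit{apex} of $t_j$, its vertex opposite $E$. Let $\delta_j$ be the distance between these. The \textit{gaps} of $w_j$ are $d(x_j,x_{j+1})$ and $d(z_j,z_{j+1})$. Let $\mu$ be the largest gap for either choice of $E$.

Put $I=\{1,2,3,7,8,9\}$ and $J=\{4,5,6,10,11,12\}$. The apex of $t_j$ is one unit above $E$ for $j$ in one of these sets, and one unit below for $j$ in the other. Transport along $E$ and along its mirror image gives two isometries from the initial fiber to the terminal one. Naming them $\iota_I$ and $\iota_J$ appropriately, transport across $t_j$ and its mirror image shows that for $j\in I$,
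\[ d(\iota_Ix_j,z_j)=\delta_j/2\qquad\text{and}\qquad d(\iota_Jx_j,z_j)=2\delta_j. \]
The same holds with $I$ and $J$ exchanged. By Fact (1), if $j$ and $l$ lie in different sets, then
\begin{equation}\label{apex}
2\delta_j\le\max\{d(x_j,x_l),\ d(z_j,z_l),\ \delta_l/2\}.
\end{equation}
Taking $\delta_j$ maximal shows that $\delta_j\le\mu/2$ for all $j$.

Suppose $\mu>0$. Call two points \textit{close} if their distance is less than $\mu$; this is an equivalence relation. We make three observations.
\begin{enumerate}
\item[(a)] If $j$ and $l$ lie in the same set $I$ or $J$, then $x_j,x_l$ are close if and only if $z_j,z_l$ are. This is because $\delta_j/2$ and $\delta_l/2$ are less than $\mu$.
\item[(b)] If $3\nmid j$, then one end of $w_j$ is an equatorial vertex. The two faces at this vertex other than $t_j,t_{j+1}$ have their apexes there. They are triangles around $E$ whose indices lie in the set not containing $j$. By Fact (1) and the table of weights, the gap of $w_j$ at this end is at most
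\[ \begin{array}{ll}
\mu/4&\text{for } j=4,5,\\
\max\{2\delta_4,2\delta_5,2\delta_6,\mu/4\}&\text{for } j=1,2,7,8,\\
\max_{l\in I}2\delta_l&\text{for } j=10,11.
\end{array} \]
\item[(c)] At an equatorial vertex of $P_0$ or $P_3$, a wedge of $E_1$ meets a wedge of $E_4$. Their gaps there are the same distance, measured in different units. So the wedge of smaller weight has gap at most $\mu/2$. This applies to both gaps of $w_6$, the terminal gap of $w_3$, and the initial gap of $w_9$.
\end{enumerate}
By (a), (b) and (c), the points $x_4,\dots,x_7$ are close, and so are $z_4,\dots,z_7$. Then (\ref{apex}) with $l=7$ gives $2\delta_j<\mu$ for $j=4,5,6$. By (b) and (a), both gaps of each of $w_1,w_2,w_7,w_8$ are less than $\mu$. With (c), this shows that $z_1,\dots,z_9$ are close and that $x_4,\dots,x_{10}$ are close. By (a), then, $x_1,\dots,x_{10}$ are close, and so are $z_1,\dots,z_{10}$. Now (\ref{apex}) with $l=4$ gives $2\delta_j<\mu$ for all $j\in I$. By (b) and (a), the gaps of $w_{10}$ and $w_{11}$ are less than $\mu$. Thus all the $x_j$ are close, and so are all the $z_j$. As this holds for both choices of $E$, it contradicts the definition of $\mu$.

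Hence $\mu=0$ and every $\delta_j=0$. So at each vertex of each sheet all marked points coincide. The edges other than $E_1$ and $E_4$ connect the vertices of each sheet, so these points define a flat section. Lemma \ref{fixed} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
By Proposition \ref{psi}, $\psi/2$ is an integral fibered class of norm at most $16$. So $D\widetilde{M}$ has a fiber of genus at most $9$.

For the lower bound we use coefficients in $\Z/2$. By (\ref{recurrence}), $H^1(\widetilde{M},\partial\widetilde{M})$ has dimension $2$, and by duality so does $H^2(\widetilde{M})$. Since $\chi(\widetilde{M})=-12$, the summand $V=H^1(\widetilde{M})$ in (\ref{splitting}) has dimension $15$, and $H^1(D\widetilde{M})$ has dimension $17$.

Suppose $F$ is a connected fiber of genus at most $8$, with dual class $\phi$. Restriction to $H^1(F)$ has kernel $\{0,\phi\}$, so it is onto. If $\phi\cup\xi=0$, then $\xi|_F$ pairs trivially with all of $H^1(F)$, and so $\xi\in\{0,\phi\}$. It follows that $\phi\notin V$, since otherwise $\phi\cup V$ would have dimension at most $2$. We will reach a contradiction by finding a nonzero $\xi\in V$ with $\phi\cup\xi=0$.

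By (\ref{recurrence}), after a deck transformation we may assume that $\phi$ vanishes on $DE_1$ and $DE_4$. These curves are homologous modulo $2$, again by (\ref{recurrence}). The equatorial squares of $P_0$ and $P_3$ each have sides $E_1,E_4,E_1,E_4$. They double to closed surfaces $Q_0$ and $Q_3$, with dual classes $\xi_0,\xi_3\in V$. These classes are independent. Indeed, the square in $P_a$ is homologous to the sum of the faces $F_i$ of $P_a$. This sum contains two of the four triangles between $P_a$ and $P_{a+1}$, and none between $P_{a+3}$ and $P_{a+4}$, whereas a boundary contains all or none of the triangles between any two sheets.

Cutting $Q_a$ along $DE_1\cup DE_4$ gives a four-holed sphere, on which $\phi$ vanishes. So $\phi|_{Q_a}$ is dual to a combination of these two curves, and $\phi\cup\xi_a$ is dual to a multiple of $[DE_1]$. Some nonzero combination $\xi$ of $\xi_0$ and $\xi_3$ therefore has $\phi\cup\xi=0$, as required.
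\end{proof}

\end{document}
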